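\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,ytableau}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\s}{{\pmb s}}

\title{On the singularities of Schur multiple zeta functions:\\
A hook formula for the poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the region of absolute convergence and the exact set of poles of
every Schur multiple zeta function. For independent variables, both are governed
by the connected diagrams that can be removed from the shape. When the variables
are constant along diagonals, only ribbons contribute and the residues obey a
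Murnaghan--Nakayama rule. For a straight shape the poles are then indexed by the
hooks, and division by one gamma factor for each hook gives an entire function
with value $1$ at $(1,\ldots,1)$.

\smallskip\noindent
\textbf{2020 Mathematics Subject Classification:} 11M32, 05E05.
\end{abstract}

\tableofcontents

\section{Introduction}

The Euler--Zagier multiple zeta function (MZF) and its star version are
\[
\zeta(s_1,\ldots,s_n)=\sum_{0<m_1<\cdots<m_n}\frac{1}{m_1^{s_1}\cdots m_n^{s_n}},\qquad
\zeta^\star(s_1,\ldots,s_n)=\sum_{0<m_1\le\cdots\le m_n}\frac{1}{m_1^{s_1}\cdots m_n^{s_n}}.
\]
Their analytic behaviour is controlled by the sums
$\ell_h=(s_{n-h+1}-1)+\cdots+(s_n-1)$ for $1\le h\le n$. The series converge
absolutely when all $\Re(\ell_h)$ are positive (see \cite{Mat}), and they continue
meromorphically to $\mathbb C^n$ \cite{AET,Zh}. Akiyama, Egami and Tanigawa
\cite{AET} showed that the poles of $\zeta$ are the hyperplanes $\ell_h=-k$ with
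$k\in K_h$, where
\[
K_1=\{0\},\qquad K_2=\{0,1,2,4,6,8,\ldots\},\qquad K_h=\mathbb Z_{\ge0}\quad(h\ge3).
\]

Nakasuji, Phuksuwan and Yamasaki \cite{NPY} attached to a skew diagram
$\nu=\lambda/\mu$ and a tableau of variables $\s=(s_x)_{x\in\nu}$ the
\emph{Schur multiple zeta function} (SMZF)
\begin{equation}\label{def}
\zeta_\nu(\s)=\sum_{(m_x)\in\mathrm{SSYT}(\nu)}\ \prod_{x\in\nu}m_x^{-s_x},
\end{equation}
the sum being over the semi-standard Young tableaux of shape $\nu$. A column gives
$\zeta$ and a row gives $\zeta^\star$. They found a sufficient condition for
absolute convergence and asked for the exact region \cite[Remark~2.2]{NPY}. They
also wrote $\zeta_\nu$ as a finite sum of MZFs and, when $s_{ij}=a_{j-i}$ depends
only on $j-i$, as a Jacobi--Trudi determinant. We call such variables
\emph{diagonal}. Both expressions give a meromorphic continuation, but only a list
of possible poles, since many of these cancel.

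In this paper we answer the question on convergence and decide which poles are
present. The result is simplest for diagonal variables and a straight shape
$\lambda$. Let $\lambda'$ be the conjugate of $\lambda$. For a box $(i,j)$, let
$h_{ij}$ be the length of its hook, and let
\[
\ell_{ij}=\sum_{c=j-\lambda'_j}^{\lambda_i-i}(a_c-1)
\]
be the sum of $s_x-1$ over the hook. Let $\lambda^{(ij)}$ be the partition
obtained by removing the corresponding rim hook. If $f$ has at most a simple pole
along a hyperplane $\ell=-k$, its \emph{residue} is the restriction of
$(\ell+k)f$ to the hyperplane. We write $c_k(s_1,\ldots,s_h)$ for the residue of
$\zeta^\star(s_1,\ldots,s_h)$ along $\ell_h=-k$.

\begin{thm}\label{thm:hook}
Let $\lambda$ be a partition, and regard $\zeta_\lambda$ as a function of diagonal
variables.
\begin{itemize}
\item[$(1)$] The series converges absolutely if and only if $\Re(\ell_{ij})>0$
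for all $(i,j)\in\lambda$.
\item[$(2)$] The poles of $\zeta_\lambda$ are exactly the hyperplanes
$\ell_{ij}=-k$ with $(i,j)\in\lambda$ and $k\in K_{h_{ij}}$. They are simple, and
\begin{equation}\label{MNhook}
\Res_{\ell_{ij}=-k}\zeta_\lambda
=(-1)^{\lambda'_j-i}\,c_k(a_{j-\lambda'_j},\ldots,a_{\lambda_i-i})\,
\zeta_{\lambda^{(ij)}}.
\end{equation}
\end{itemize}
\end{thm}

The sign in \eqref{MNhook} is that of the Murnaghan--Nakayama rule. For the
classical rule see \cite{Mac}, and for a version with variables depending on the
diagonal see Ross \cite{R}. The theorem gives the following analytic form of the
hook length formula.

\begin{cor}\label{cor:gamma}
For diagonal variables, the function
\[
G_\lambda=\zeta_\lambda\Big/\prod_{(i,j)\in\lambda}\Gamma(\ell_{ij})
\]
is entire, and $G_\lambda(1,\ldots,1)=1$.
\end{cor}

With independent variables there are more poles. Call $\theta\subset\nu$
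\emph{removable} if $\theta=\lambda/\kappa$ for a partition $\kappa$ with
$\mu\subset\kappa\subset\lambda$. For any set $\theta$ of boxes, put
\[
\ell_\theta=\sum_{x\in\theta}(s_x-1).
\]
Connected diagrams are always understood to be non-empty.

\begin{thm}\label{thm:general}
Let $\nu$ be a skew diagram, and regard $\zeta_\nu$ as a function of $|\nu|$
independent variables.
\begin{itemize}
\item[$(1)$] The series converges absolutely if and only if $\Re(\ell_\theta)>0$
for every connected removable $\theta$.
\item[$(2)$] The poles of $\zeta_\nu$ are exactly the hyperplanes
$\ell_\theta=-k$ with $\theta$ connected and removable and $k\in K_{|\theta|}$.
They are simple, and
\[
\Res_{\ell_\theta=-k}\zeta_\nu
=\zeta_{\nu\setminus\theta}\cdot\Res_{\ell_\theta=-k}\zeta_\theta.
\]
\end{itemize}
\end{thm}

For example, the SMZF of
\ytableausetup{boxsize=normal,aligntableaux=center}
$\ytableaushort{ab,cd}$ has poles along
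\[
d=1,\qquad b+d\in2-K_2,\qquad c+d\in2-K_2,\qquad
b+c+d\in\mathbb Z_{\le3},\qquad a+b+c+d\in\mathbb Z_{\le4}.
\]
On the subspace $d=a$, the first four families remain and correspond to the four
hooks, whereas the fifth disappears.

For one column, the factorization of the residues is known
\cite{AET,MSV,Zh}, and our use of the Euler--Maclaurin formula follows \cite{AET}.
Matsumoto and Nakasuji \cite{MN} related SMZFs of anti-hook type to zeta functions
of root systems. Kamiyama and Rutard \cite{KR} constructed a symmetrized variant
of SMZFs which has no poles. As far as we know, the exact poles of \eqref{def} had
not been determined for general shapes.

The scope of the paper is limited. It settles the analytic questions above by
elementary means. It makes no progress on the more important open problems of the
subject, such as the dimensions of the spaces of multiple zeta values or the
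completeness of the double shuffle relations.

Section~\ref{sec:conv} treats convergence. In Section~\ref{sec:poles} we read off
the poles from an asymptotic expansion of the truncated sums and finish the proof
of Theorem~\ref{thm:general}. Section~\ref{sec:diag} deals with diagonal
variables, for skew shapes as well, and proves Theorem~\ref{thm:hook} and
Corollary~\ref{cor:gamma}.

\section{Region of absolute convergence}\label{sec:conv}

\subsection{Combinatorial settings}

We identify a skew diagram $\nu$ with its set of boxes, ordered by
$(i,j)\le(i',j')$ if $i\le i'$ and $j\le j'$. The removable subsets are exactly
the upper sets for this order. We denote the set of them by $\mathcal R(\nu)$. It
contains $\emptyset$ and $\nu$.

Connectedness refers to boxes sharing an edge. If $x\le y$ lie in a skew diagram,
so does the whole rectangle between them. Hence comparable boxes lie in the same
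connected component. It follows that the components of a removable set are
removable, and that $\zeta_\nu$ is the product of the SMZFs of the components of
$\nu$. We put $\zeta_\emptyset=1$. The SMZF of a subdiagram is always evaluated at
the restriction of $\s$.

\subsection{Proof of Theorem~\ref{thm:general} (1)}

Put $n=|\nu|$. Suppose that $\Re(\ell_\theta)>0$ for all connected removable
$\theta$. By summing over components, the same holds for all non-empty
$\theta\in\mathcal R(\nu)$. Let $t>0$ be the least of these real parts.

The entries of a semi-standard tableau increase weakly along some linear extension
$x_1,\ldots,x_n$ of $\nu$. Fix such an extension. The sets
$\theta_i=\{x_i,\ldots,x_n\}$ are removable. So for
$1=m_0\le m_1\le\cdots\le m_n$ we have
\[
\prod_{i=1}^n m_i^{-\Re(s_{x_i})}
=\frac1{m_1\cdots m_n}\prod_{i=1}^n
\Big(\frac{m_{i-1}}{m_i}\Big)^{\Re(\ell_{\theta_i})}
\le\frac{m_n^{-t}}{m_1\cdots m_n}.
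\]
The sum of the right-hand side is at most $\sum_m(1+\log m)^{n-1}m^{-1-t}$.
Thus \eqref{def} converges absolutely and locally uniformly.

Conversely, suppose that a removable $\theta$ with $r\ge1$ boxes satisfies
$\Re(\ell_\theta)\le0$. Choose a linear extension ending with the boxes of
$\theta$. For $N\ge n$, fill its first $n-r$ boxes with $1,\ldots,n-r$, and the
others with a strictly increasing sequence in $(N,2N]$. This gives $\binom Nr$
semi-standard tableaux, each contributing a term of absolute value
$\gg N^{-r-\Re(\ell_\theta)}$. The sum of these absolute values is therefore
$\gg1$. Letting $N$ run over the powers of $2$, we see that \eqref{def} does not
converge absolutely. \qed

\section{Singularities for independent variables}\label{sec:poles}

\subsection{Asymptotic expansion of the truncated sums}

Let $\zeta^N_\nu$ be the part of \eqref{def} in which all entries are at most $N$.
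It is an entire function. For a non-empty set $\tau$ of boxes and
$k\in\mathbb Z_{\ge0}$, let $H_{\tau,k}$ be the hyperplane $\ell_\tau=-k$. Let
$U_\nu\subset\mathbb C^{|\nu|}$ be the complement of all $H_{\tau,k}$ with
$\tau\subset\nu$. It is open and connected.

Sorting the tableaux by the relative order of their entries writes $\zeta_\nu$ as
a finite sum of MZFs whose arguments are sums of the $s_x$ \cite[(4.2)]{NPY}. By
the result of \cite{AET} quoted in the introduction, $\zeta_\nu$ is meromorphic on
$\mathbb C^{|\nu|}$ and holomorphic on $U_\nu$.

Let $B_j$ be the Bernoulli numbers, with $B_1=-1/2$, and put
\[
e_0(w)=\frac1w,\qquad e_j(w)=\frac{B_j}{j!}(w+1)(w+2)\cdots(w+j-1)\quad(j\ge1).
\]
Then $e_j\ne0$ if and only if $j\in K_2$, and in that case $e_j$ has degree $j-1$.
The Euler--Maclaurin formula gives, as $N\to\infty$,
\begin{equation}\label{EM}
\sum_{m\le N}m^{-w-1}\sim\zeta(w+1)-\sum_{j\ge0}e_j(w)N^{-w-j}\qquad(w\ne0).
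\end{equation}
The symbol $\sim$ means the following. Given $M$ and a compact set of parameters,
every sufficiently long partial sum has error $O(N^{-M})$ uniformly on that set.

We define rational functions $A_{\theta,k}$ and $b_{\theta,k}$ of
$(s_x)_{x\in\theta}$ by induction on the skew diagram $\theta$. Put
$A_{\emptyset,0}=1$ and $A_{\emptyset,k}=0$ for $k>0$. For $\theta\ne\emptyset$, put
\begin{align}
\sum_{k\ge0}b_{\theta,k}z^k
&=\sum_\eta\sum_{j\ge0}A_{\theta\setminus\eta,j}\,
z^{|\eta|-1+j}(1-z)^{-\ell_{\theta\setminus\eta}-j},\label{defb}\\
A_{\theta,k}&=-\sum_{j=0}^k b_{\theta,k-j}\,e_j(\ell_\theta+k-j).\label{defA}
\end{align}
Here $\eta$ runs over the non-empty removable subsets of $\theta$ with at most one
box in each column. By induction, both
\begin{equation}\label{regular}
b_{\theta,k}\qquad\text{and}\qquad A_{\theta,k}+\frac{b_{\theta,k}}{\ell_\theta+k}
\end{equation}
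have poles only on hyperplanes $H_{\tau,j}$ with $\tau\subsetneq\theta$.

\begin{lemma}\label{lem:asymp}
On $U_\nu$ we have
\begin{equation}\label{asymp}
\zeta^N_\nu\sim\sum_{\theta\in\mathcal R(\nu)}\zeta_{\nu\setminus\theta}
\sum_{k\ge0}A_{\theta,k}N^{-\ell_\theta-k}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|\nu|$, the empty diagram being trivial. Sorting the tableaux
by the set $\eta$ of boxes containing $N$, we get
\[
\zeta^N_\nu-\zeta^{N-1}_\nu
=\sum_\eta N^{-\ell_\eta-|\eta|}\,\zeta^{N-1}_{\nu\setminus\eta},
\]
where $\eta\in\mathcal R(\nu)$ is non-empty and has at most one box in each
column. Apply the induction hypothesis to $\nu\setminus\eta$. The pairs
$\eta\in\mathcal R(\nu)$, $\theta'\in\mathcal R(\nu\setminus\eta)$ correspond
bijectively to the pairs $\theta\in\mathcal R(\nu)$, $\eta\in\mathcal R(\theta)$
through $\theta=\eta\cup\theta'$. Hence \eqref{defb} with $z=1/N$ gives
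\[
\zeta^N_\nu-\zeta^{N-1}_\nu\sim
\sum_{\emptyset\ne\theta\in\mathcal R(\nu)}\zeta_{\nu\setminus\theta}
\sum_{k\ge0}b_{\theta,k}N^{-\ell_\theta-k-1}.
\]
Now sum over $N$, using \eqref{EM} and \eqref{defA}. The errors are holomorphic,
and their sum converges locally uniformly. We obtain \eqref{asymp}, except that
the term for $\theta=\emptyset$ is some holomorphic function $C$ on $U_\nu$. If
all $\Re(s_x)>1$, the other terms tend to $0$, and so $C=\zeta_\nu$ there. Since
$U_\nu$ is connected, $C=\zeta_\nu$ throughout.
\end{proof}

\subsection{Residues}

The left-hand side of \eqref{asymp} has no poles, so those on the right-hand side
must cancel. This determines the residues. Let $c_{\theta,k}$ be the restriction
of $b_{\theta,k}$ to $H_{\theta,k}$. It is a well-defined rational function.

\begin{prop}\label{prop:res}
Let $\emptyset\ne\tau\subset\nu$ and $k\ge0$.
\begin{itemize}
\item[$(1)$] If $\tau$ is not removable, then $\zeta_\nu$ has no pole along
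$H_{\tau,k}$.
\item[$(2)$] If $\tau$ is removable, then $\zeta_\nu$ has at most a simple pole
along $H_{\tau,k}$, with residue $\zeta_{\nu\setminus\tau}\,c_{\tau,k}$.
\end{itemize}
In particular, $c_{\theta,k}$ is the residue of $\zeta_\theta$ along
$H_{\theta,k}$. It vanishes if $\theta$ is disconnected.
\end{prop}

\begin{proof}
Take $\s^0\in H_{\tau,k}$ such that $\ell_\sigma(\s^0)\notin\mathbb Z$ for every
non-empty $\sigma\subset\nu$ other than $\tau$. Such points are dense in
$H_{\tau,k}$. Let $\s(u)$ be obtained from $\s^0$ by adding $u$ to one fixed
coordinate in $\tau$, so that $\ell_\tau+k=u$. Choose $\rho>0$ such that
$\s(u)\in U_\nu$ for $0<|u|\le\rho$.

Multiply \eqref{asymp} by $u^m$, where $m\ge0$, and integrate over $|u|=\rho$. The
left-hand side gives $0$. The term indexed by $(\theta,j)$ gives
$N^{-\ell_\theta(\s^0)-j}$ times a polynomial in $\log N$. Thus a finite sum
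$\sum_wN^wP_w(\log N)$, with distinct exponents $w$, tends to $0$.

This forces $P_w=0$ whenever $\Re(w)\ge0$. Otherwise the terms of largest growth
would give a non-zero sum $\sum_t\gamma_te^{it\log N}$, with real $t$, which tends
to $0$. That is impossible, because such a sum is almost periodic in $\log N$ and
the gaps between the numbers $\log N$ tend to $0$.

By the choice of $\s^0$, the exponent $w=0$ comes only from
$(\theta,j)=(\emptyset,0)$ and, if $\tau$ is removable, from $(\tau,k)$. As $m$ is
arbitrary, the sum of these terms is holomorphic at $u=0$. In case (1) this sum is
$\zeta_\nu$. In case (2) it is
\[
\zeta_\nu+\zeta_{\nu\setminus\tau}A_{\tau,k}N^{-u}.
\]
The function $\zeta_{\nu\setminus\tau}$ and the two functions \eqref{regular} for
$\theta=\tau$ are holomorphic at $\s^0$. Hence the principal part of
$\zeta_\nu(\s(u))$ is $(\zeta_{\nu\setminus\tau}c_{\tau,k})(\s^0)/u$. By the
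density of the points $\s^0$, this proves (1) and (2).

Taking $\nu=\tau=\theta$ identifies $c_{\theta,k}$ with the residue of
$\zeta_\theta$. If $\theta$ is disconnected, then $\zeta_\theta$ is a product of
meromorphic functions of proper subsets of the variables. So it has no pole along
$H_{\theta,k}$.
\end{proof}

\subsection{Non-vanishing of the residues}

\begin{lemma}\label{lem:split}
A connected skew diagram $\theta$ with at least two boxes is a disjoint union of
connected skew diagrams $\theta_1$ and $\theta_2$ with
$\theta_2\in\mathcal R(\theta)$ and $\theta_1\notin\mathcal R(\theta)$.
\end{lemma}

\begin{proof}
Let $x$ be a maximal box and $\theta_1$ a component of $\theta\setminus\{x\}$.
Then $\theta_1$ is a lower set, so $\theta_2=\theta\setminus\theta_1$ is
removable. It is connected, since every component of $\theta\setminus\{x\}$ is
adjacent to $x$. Finally, $x$ is greater than its neighbours, one of which lies in
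$\theta_1$. So $\theta_1$ is not removable.
\end{proof}

\begin{prop}\label{prop:nonzero}
Let $\theta$ be connected. Then $c_{\theta,k}$ is not identically zero if and only
if $k\in K_{|\theta|}$.
\end{prop}

\begin{proof}
For one box, this is the statement that $s=1$ is the only pole of $\zeta(s)$.

Let $|\theta|=3$. Then $\theta$ consists of a box $y$ and two neighbours $x,z$, and
\[
\zeta_\theta=\sum_{m\ge1}m^{-s_y}F_x(m)F_z(m).
\]
Here $F_x(m)$ is the sum of $n^{-s_x}$ over one of the ranges $n\le m$, $n<m$,
$n\ge m$, $n>m$, and likewise for $z$. In each case \eqref{EM} gives
\[
F_x(m)\sim\gamma_x+\sum_{i\ge0}\pm e_i(s_x-1)\,m^{1-s_x-i},
\]
where $\gamma_x$ is $0$ or $\zeta(s_x)$ and the signs do not depend on $s_x$.
Multiplying the two expansions and summing over $m$ gives the continuation of
$\zeta_\theta$. The only term with a pole along $H_{\theta,k}$ is the multiple of
$\zeta(\ell_\theta+k+1)$. Therefore
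\[
c_{\theta,k}=\sum_{i+j=k}\pm e_i(s_x-1)\,e_j(s_z-1).
\]
The variables $s_x,s_z$ are independent on $H_{\theta,k}$, and the non-zero $e_i$
have distinct degrees. So this sum is non-zero exactly when
$k\in K_2+K_2=\mathbb Z_{\ge0}$. For $|\theta|=2$, the same computation without
$z$ gives $c_{\theta,k}=\pm e_k(s_x-1)$, as required.

For $|\theta|\ge4$ we use induction. Split $\theta$ as in Lemma~\ref{lem:split}.
Either one part has at least three boxes or both have two. Hence every $k\ge0$ can
be written as $k_1+k_2$ with $k_i\in K_{|\theta_i|}$. Put
\[
u=\ell_{\theta_1}+k_1,\qquad v=\ell_{\theta_2}+k_2,\qquad\text{so that}\quad
u+v=\ell_\theta+k.
\]
Choose a point $\s^0$ with $u=v=0$ such that $\ell_\sigma(\s^0)\notin\mathbb Z$
for all non-empty $\sigma\subset\theta$ other than $\theta_1,\theta_2,\theta$. By
the induction hypothesis we may also require that
$c_{\theta_1,k_1}c_{\theta_2,k_2}\ne0$ at $\s^0$.

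Since $\theta_1$ is not removable, Proposition~\ref{prop:res} shows that
$F=v(u+v)\zeta_\theta$ has no polar divisor near $\s^0$. It is therefore
holomorphic there. On $v=0$ we have $F=u\,\zeta_{\theta_1}c_{\theta_2,k_2}$.
Letting $u\to0$ gives
\[
F(\s^0)=(c_{\theta_1,k_1}c_{\theta_2,k_2})(\s^0)\ne0.
\]
On $u+v=0$ we have $F=v\,c_{\theta,k}$. So $c_{\theta,k}$ is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} $(2)$]
The function $\zeta_{\nu\setminus\theta}$ is non-zero and does not involve the
variables in $\theta$. So it does not vanish identically on $H_{\theta,k}$. The
assertion now follows from Propositions~\ref{prop:res} and~\ref{prop:nonzero}.
\end{proof}

\begin{rmk}
The proof applies to any finite poset in which each covering relation is marked as
a weak or a strict inequality, and thus to the series mentioned in
\cite[Remark~5.6]{NPY}. One replaces removable sets by upper sets, and lets $\eta$
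in \eqref{defb} run over the non-empty upper sets containing no strict covering
relation.
\end{rmk}

\section{Singularities for diagonal variables}\label{sec:diag}

\subsection{Ribbons and beads}

Let $\nu=\lambda/\mu$, where $\lambda$ has $r$ parts, and assume that
$s_{ij}=a_{j-i}$. The number $j-i$ is the \emph{content} of the box $(i,j)$. A
\emph{ribbon} is a connected skew diagram with at most one box of each content.
Its height $\mathrm{ht}$ is its number of rows minus one.

For a partition $\kappa\subset\lambda$, the integers $\kappa_i-i$ with
$1\le i\le r$ are its \emph{beads}. The other integers $\ge-r$ are its
\emph{gaps}. For $u<q$, put
\[
\ell(u,q)=\sum_{u<c\le q}(a_c-1).
\]
We use the following standard facts \cite[Chapter~I, \S1]{Mac}. The removable
ribbons of $\lambda$ correspond bijectively to the pairs $u<q$ with $u$ a gap and
$q$ a bead of $\lambda$. The ribbon $\theta(u,q)$ consists of the outermost boxes
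of $\lambda$ with contents $u+1,\ldots,q$. Removing it moves the bead $q$ to $u$,
and its height is the number of beads strictly between $u$ and $q$. These pairs
also correspond to the boxes $(i,j)\in\lambda$, through
\begin{equation}\label{dictionary}
q=\lambda_i-i,\qquad u=j-\lambda'_j-1.
\end{equation}
Under this correspondence, $\ell(u,q)=\ell_{ij}$, $q-u=h_{ij}$ and
$\mathrm{ht}\,\theta(u,q)=\lambda'_j-i$.

\begin{prop}\label{prop:diagconv}
For diagonal variables, the series $\zeta_\nu$ converges absolutely if and only if
$\Re(\ell_\theta)>0$ for every removable ribbon $\theta$ of $\nu$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:general} (1), it suffices to write $\ell_\theta$, for any
non-empty removable $\theta=\lambda/\kappa$, as a sum of the forms attached to
removable ribbons of $\nu$. Let $q_1>\cdots>q_t$ be the beads of $\lambda$ that
are gaps of $\kappa$. Let $u_1>\cdots>u_t$ be the beads of $\kappa$ that are gaps
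of $\lambda$. The number of boxes of $\theta$ with content $c$ is
\[
\#\{i\mid q_i\ge c\}-\#\{i\mid u_i\ge c\}.
\]
As this is non-negative for $c=u_i$, we have $u_i<q_i$. The number is therefore
$\#\{i\mid u_i<c\le q_i\}$, and $\ell_\theta=\sum_i\ell(u_i,q_i)$. Moreover,
$\theta$ has a box of each content in $(u_i,q_i]$. Being an upper set, it contains
the outermost one. Thus $\theta(u_i,q_i)\subset\theta\subset\nu$.
\end{proof}

\subsection{A Murnaghan--Nakayama rule for the residues}

\begin{thm}\label{thm:skew}
As a function of diagonal variables, $\zeta_\nu$ has poles exactly along the
hyperplanes $\ell_\theta=-k$, where $\theta$ is a removable ribbon of $\nu$ and
$k\in K_{|\theta|}$. They are simple. For $\theta=\theta(u,q)$, we have
\begin{equation}\label{MN}
\Res_{\ell_\theta=-k}\zeta_\nu
=(-1)^{\mathrm{ht}\,\theta}\,c_k(a_{u+1},\ldots,a_q)\,\zeta_{\nu\setminus\theta}.
\end{equation}
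\end{thm}

\begin{proof}
Put $Z(p,q)=\zeta^\star(a_{p+1},\ldots,a_q)$ for $p<q$. Put $Z(p,p)=1$, and
$Z(p,q)=0$ for $p>q$. For $\kappa\subset\lambda$ we have
\begin{equation}\label{JT}
\det\big[Z(\mu_j-j,\kappa_i-i)\big]_{1\le i,j\le r}
=\begin{cases}\zeta_{\kappa/\mu}&\text{if }\mu\subset\kappa,\\
0&\text{otherwise.}\end{cases}
\end{equation}
The first case is the Jacobi--Trudi formula \cite[Theorem~4.3]{NPY}. It holds when
all $\Re(a_c)>1$, and it gives the meromorphic continuation. In the second case
$\kappa_t<\mu_t$ for some $t$. All entries with $i\ge t\ge j$ then vanish, and so
does the determinant.

We first compute the residues. By Proposition~\ref{prop:res} for one row, the
poles of $Z(p,q)$ are simple and lie on hyperplanes $\ell(u,q)=-k$ with
$p\le u<q$. Fix such a hyperplane $H$, where $-r\le u<q$. Different intervals
$(u,q]$ give different hyperplanes, so $Z(p,q')$ has no pole along $H$ unless
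$q'=q$. Furthermore,
\[
\Res_{\ell(u,q)=-k}Z(p,q)=c_k(a_{u+1},\ldots,a_q)\,Z(p,u)
\]
for every $p$, both sides being zero if $p>u$.

Now apply \eqref{JT} with $\kappa=\lambda$. If $q$ is not a bead, no entry has a
pole along $H$. If it is a bead, only the row belonging to $q$ can have one. The
pole of $\zeta_\nu$ is then at most simple. Its residue is
$c_k(a_{u+1},\ldots,a_q)$ times the determinant in which $q$ is replaced by $u$.
If $u$ is a bead, this determinant has two equal rows. If $u$ is a gap, we restore
the decreasing order of the beads by $\mathrm{ht}\,\theta(u,q)$ exchanges of rows.
By \eqref{JT}, the residue is then zero unless $\theta(u,q)\subset\nu$, in which
case it is \eqref{MN}.

It remains to decide when \eqref{MN} vanishes. By Proposition~\ref{prop:nonzero},
the factor $c_k$ is non-zero exactly when $k\in K_{|\theta|}$. Write
$\nu\setminus\theta=\kappa/\mu$. This diagram may share variables with $\theta$,
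so we must show that $\zeta_{\kappa/\mu}$ does not vanish identically on $H$.
Note that $u$ is a bead and $q$ is a gap of $\kappa$. Define
\[
X_c=\begin{cases}
k/2&\text{if }c=u,\\
-k/2&\text{if }c=q,\\
k+1&\text{if $c$ is any other bead of $\kappa$},\\
-k-1&\text{if $c$ is any other gap of $\kappa$},
\end{cases}
\]
and consider the real point $a_c=1+X_c-X_{c-1}$. There
$\ell(u,q)=X_q-X_u=-k$, so the point lies on $H$.

Let $u'<q'$ be a gap and a bead of $\kappa$. Then $(u',q')\ne(q,u)$ because $u<q$.
Hence $\ell(u',q')=X_{q'}-X_{u'}>0$. By Proposition~\ref{prop:diagconv}, our point
lies in the region of absolute convergence of $\zeta_{\kappa/\mu}$. This region is
open and convex, so the series agrees there with the meromorphic continuation. At
our point all its terms are positive. Thus $\zeta_{\kappa/\mu}$ is holomorphic and
non-zero at a point of $H$.
\end{proof}

Theorem~\ref{thm:hook} is the case $\mu=\emptyset$ of
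Proposition~\ref{prop:diagconv} and Theorem~\ref{thm:skew}, rewritten by means of
\eqref{dictionary}.

\begin{exam}
For $\lambda=(2,2)$ and $(a_{-1},a_0,a_1)=(c,a,b)$, we have
\[
\zeta_\lambda=\zeta^\star(a,b)\,\zeta^\star(c,a)-\zeta^\star(c,a,b)\,\zeta(a).
\]
Both products have a pole along $b=1$ with residue $\zeta(a)\zeta^\star(c,a)$.
These poles cancel, in agreement with the absence of a corner of content $1$.
Along $a+b+c=3-k$ the residue is $-c_k(c,a,b)\zeta(a)$. It corresponds to the rim
hook of length $3$ and height $1$, whose removal leaves one box.
\end{exam}

\subsection{The hook formula}

\begin{proof}[Proof of Corollary~\ref{cor:gamma}]
The entire function $1/\Gamma(\ell_{ij})$ vanishes along $\ell_{ij}=-k$ for all
$k\ge0$. By Theorem~\ref{thm:hook} (2), the meromorphic function $G_\lambda$ has
no polar divisor. Hence it is entire.

Let $\kappa$ be obtained from $\lambda$ by removing a corner of content $c$. We
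claim that
\begin{equation}\label{step}
G_\lambda=G_\kappa\qquad\text{on the hyperplane }a_c=1.
\end{equation}
The corner contributes the factor $\Gamma(a_c-1)$. By \eqref{MN}, the restriction
of $\zeta_\lambda/\Gamma(a_c-1)$ to $a_c=1$ is $\zeta_\kappa$. The transposition
of $c-1$ and $c$ takes the beads of $\lambda$ to those of $\kappa$. It maps the
pairs $u<q$ of a gap and a bead of $\lambda$, other than $(c-1,c)$, bijectively
onto the corresponding pairs for $\kappa$. When $a_c=1$, it does not change
$\ell(u,q)$. So the remaining gamma factors agree. This proves \eqref{step} at the
generic points of the hyperplane, and then everywhere on it by continuity.

Removing the boxes one at a time, we obtain
$G_\lambda(1,\ldots,1)=G_\emptyset=1$.
\end{proof}

\begin{rmk}
Let $n=|\lambda|$ and set all variables equal to $s$. Then
$\ell_{ij}=h_{ij}(s-1)$, and Corollary~\ref{cor:gamma} gives
\[
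\lim_{s\to1}(s-1)^n\zeta_\lambda=\prod_{(i,j)\in\lambda}\frac1{h_{ij}}.
\]
By the power sum expansion \cite[Proposition~2.5]{NPY}, the same limit is
$f^\lambda/n!$, where $f^\lambda$ is the number of standard tableaux of shape
$\lambda$. This is the hook length formula. The leading term $\prod\ell_{ij}^{-1}$
for unequal variables is the product occurring in the homogeneous form of Nakada's
colored hook formula \cite{Nak}.
\end{rmk}

\begin{thebibliography}{MSV}
\bibitem[AET]{AET} S. Akiyama, S. Egami and Y. Tanigawa, Analytic continuation of
multiple zeta-functions and their values at non-positive integers,
\emph{Acta Arith.} \textbf{98} (2001), 107--116.

\bibitem[KR]{KR} N. Kamiyama and S. Rutard, Unified Schur multiple zeta functions,
arXiv:2611.30949.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, second edition, Oxford University Press, 1995.

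\bibitem[Mat]{Mat} K. Matsumoto, On the analytic continuation of various multiple
zeta-functions, in \emph{Number Theory for the Millennium II}, A K Peters, 2002,
417--440.

\bibitem[MN]{MN} K. Matsumoto and M. Nakasuji, Expressions of Schur multiple
zeta-functions of anti-hook type by zeta-functions of root systems,
\emph{Publ. Math. Debrecen} \textbf{98} (2021), 345--377.

\bibitem[MSV]{MSV} J. Mehta, B. Saha and G. K. Viswanadham, Analytic properties of
multiple zeta functions and certain weighted variants, an elementary approach,
\emph{J. Number Theory} \textbf{168} (2016), 487--508.

\bibitem[Nak]{Nak} K. Nakada, Colored hook formula for a generalized Young
diagram, \emph{Osaka J. Math.} \textbf{45} (2008), 1085--1120.

\bibitem[NPY]{NPY} M. Nakasuji, O. Phuksuwan and Y. Yamasaki, On Schur multiple
zeta functions: A combinatoric generalization of multiple zeta functions,
\emph{Adv. Math.} \textbf{333} (2018), 570--619; arXiv:1704.08511.

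\bibitem[R]{R} D. Ross, The loop Murnaghan--Nakayama rule,
\emph{J. Algebraic Combin.} \textbf{39} (2014), 3--15.

\bibitem[Zh]{Zh} J. Zhao, Analytic continuation of multiple zeta functions,
\emph{Proc. Amer. Math. Soc.} \textbf{128} (2000), 1275--1283.
\end{thebibliography}

\end{document}
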